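\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Tr{{\mathrm{Tr}}}
\def\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly regular graphs of Latin square type]{Strongly regular graphs of non-prime-power order for a positive proportion of the Latin square type parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly regular graph of Latin square type on $n^2$ vertices has valency $r(n-1)$. Every value of $r$ occurs when $n$ is a prime power, but for other $n$ the known values are sparse. We give a lifting construction based on partial spreads in characteristic two and on partitions of Hadamard bases. It shows that, for every odd $c$ and all large $m$, a positive proportion of all values of $r$ occur at the order $n=c\cdot 2^m$, the proportion being bounded below independently of $m$. The same holds when $r/n$ is confined to any prescribed interval. We also obtain the analogous result for amorphic association schemes with any fixed number of classes.
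\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Background on strongly regular graphs (srgs) and association schemes can be found in \cite{BH,BVM}, and background on designs in \cite{BJL}. An srg has {\it Latin square type} if its parameters are
\[
(v,k,\lambda,\mu)=(n^2,\ r(n-1),\ n+r^2-3r,\ r^2-r).
\]
We call such a graph an $L_r(n)$, with {\it order} $n$ and {\it index} $r$. Its complement is an $L_{n+1-r}(n)$. We will recognize these graphs by the following standard criterion, in which $I$, $J$ and $\one$ denote the identity matrix, the all-ones matrix and the all-ones vector.

\begin{lemma}\label{lem:crit}
Let $A$ be the adjacency matrix of a graph on $n^2$ vertices, and let $1\le r\le n$. The graph is an $L_r(n)$ if and only if $(A+rI)\one=rn\one$ and every eigenvalue of $A+rI$ on $\one^\perp$ is $0$ or $n$.
\end{lemma}

Indeed, for a graph of valency $r(n-1)$ the eigenvalue condition says that $(A+rI)^2=n(A+rI)+r(r-1)J$, which is the defining equation of an $L_r(n)$.

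Momihara and Xiang \cite{MX} motivate their lifting constructions by the limited range of indices $r$ for which srgs of Latin square or negative Latin square type are known. For Latin square type graphs with no further structure imposed, the whole difficulty lies in the orders that are not prime powers. If $n$ is a prime power, any $r$ parallel classes of an affine plane of order $n$ give an $L_r(n)$. For other $n$ examples are scarce, as Hollmann and Xiang point out in \cite[Section~4]{HX}. The main sources are the following.
\begin{itemize}
\item[(1)] A set of $r-2$ mutually orthogonal Latin squares of order $n$ gives an $L_r(n)$.
\item[(2)] Symmetric Bush-type Hadamard matrices \cite{Kh,MuX} and Paley type partial difference sets \cite{Po} give indices with $|r-n/2|\le 1$.
\item[(3)] Pseudocyclic association schemes \cite{HX} and Cayley graphs on abelian non-$p$-groups \cite{Mo} give further special indices at special orders.
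\end{itemize}
To our knowledge, no construction has produced a number of indices proportional to $n$ for infinitely many orders $n$ that are not prime powers. Doing this by (1) would require linearly many mutually orthogonal Latin squares of such orders, which is far beyond the known bounds.

The purpose of this paper is to construct linearly many indices for orders with an arbitrary odd part. A {\it dyadic rational} is a rational number whose denominator is a power of $2$.

\begin{theorem}\label{thm:main}
Let $c$ be an odd positive integer, and let $\rho$ be a dyadic rational with $0<\rho\le 1/2$. There are an integer $w_0\ge 2$ and a real number $\delta>0$ with the following property. For all sufficiently large $m$ and $n=c\cdot 2^m$, an $L_r(n)$ exists whenever
\[
\rho n\le r\le(\rho+\delta)n\qquad\text{and}\qquad r\equiv 0\text{ or }1\pmod{w_0}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
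Let $c$ be an odd positive integer, and let $0\le\alpha<\beta\le 1$. There is $\kappa>0$ such that, for all sufficiently large $m$ and $n=c\cdot 2^m$, an $L_r(n)$ exists for at least $\kappa n$ integers $r$ with $\alpha n<r<\beta n$.
\end{corollary}

Since $r\le n$, this determines the order of magnitude of the number of indices that occur for $n=c\cdot2^m$. The constants we obtain are very small. The graphs are not constructed as Cayley graphs, although they admit a semiregular elementary abelian $2$-group of automorphisms with boundedly many orbits.

We glue the graphs from local pieces placed on the lines of a linear space. This pattern is due to Wallis \cite{Wa}, Fon-Der-Flaass \cite{FDF} and Muzychuk \cite{Mu}. Our main new step is to keep the linear space fixed and to put large partial spreads into the local pieces. Each member of a partial spread contributes cliques of size $n$. Cliques from different pieces overlap heavily, but the overlaps can be cancelled exactly by deleting cliques of a second kind. Because cliques are both added and deleted, no large set of orthogonal Latin squares is needed.

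Section~2 fixes notation and states the results that we quote. Section~3 constructs the local pieces, and Section~4 gives the lifting construction (Theorem~\ref{thm:lift}). Its input is a saturated orthogonal array together with a matching linear space, and Section~5 supplies such inputs for every odd part. Section~6 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and the application to amorphic association schemes.

\section{Preliminaries}
All fields have characteristic $2$. For a power $Q$ of $2$, let $\psi_Q(x)=(-1)^{\Tr_{Q/2}(x)}$ be the canonical additive character of $\F_Q$. We write $1_S$ for the characteristic function of a set $S$. The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise.

We will use two existence theorems.

\begin{theorem}[Seberry Wallis \cite{Se}]\label{thm:had}
For every odd positive integer $c$, there is a Hadamard matrix of order $c\cdot2^a$ for all sufficiently large $a$.
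\end{theorem}

\begin{theorem}[Barber, K\"uhn, Lo and Osthus \cite{BKLO}]\label{thm:dec}
For every $q\ge3$ there are $\eta>0$ and $w_1$ with the following property. Suppose that a graph has $w\ge w_1$ vertices and minimum degree at least $(1-\eta)w$, that $q-1$ divides all its degrees, and that $\binom q2$ divides its number of edges. Then its edge set can be partitioned into complete graphs on $q$ vertices.
\end{theorem}

A {\it punctured $e$-space} is the set of nonzero vectors of an $e$-dimensional $\F_2$-space. The next lemma is well known.

\begin{lemma}\label{lem:part}
Let $U\subset U'$ be $\F_2$-spaces with $\dim U=u$ and $\dim U'/U=e$, where $1\le e\le u$. Then $U'\setminus U$ can be partitioned into $2^u$ punctured $e$-spaces.
\end{lemma}
\begin{proof}
Identify $U'$ with $\F_{2^u}\times C$, where $C$ is an $e$-dimensional subspace of $\F_{2^u}$ and $U=\F_{2^u}\times\{0\}$. Take the sets $\{(az,z)\mid 0\ne z\in C\}$ for $a\in\F_{2^u}$.
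\end{proof}

\section{The local pieces}\label{sec:local}
In this section $Q\ge4$ is a power of $2$, $M$ is a power of $Q$, and $T=\Tr_{M/Q}$. Put $V=\F_M\times\F_M$. The characters of $V$ are
\[
\chi_u(v)=\psi_M(v_1u_2+v_2u_1),\qquad u=(u_1,u_2),\ v=(v_1,v_2)\in V.
\]
For $t\in\F_M^\ast$ let
\[
L_t=\{(tz,t^{-1}z)\mid z\in\F_M\}.
\]
Each $L_t$ is its own annihilator. Since squaring is injective, $L_t\cap L_{t'}=\{0\}$ for $t\ne t'$.

For a real function $f$ on $V\times\F_Q\times\F_Q$, define
\[
\widehat f(u,a,b)=\frac1{MQ}\sum_{v\in V}\ \sum_{x,y\in\F_Q}f(v,x,y)\chi_u(v)\psi_Q(bx+ay).
\]
The inversion formula is
\begin{equation}\label{eq:inv}
f(v,x,y)=\frac1{MQ}\sum_{u\in V}\ \sum_{a,b\in\F_Q}\widehat f(u,a,b)\chi_u(v)\psi_Q(bx+ay).
\end{equation}

\subsection{A pencil of quadrics}
For $y\ne0$, put
\[
\tau(v,x,y)=\frac{T(v_1v_2)+xy}{y^2}.
\]
For $\sigma:\F_Q\to\R$, let $F_\sigma(v,x,y)=\sigma(\tau(v,x,y))$ if $y\neq0$, and let $F_\sigma(v,x,0)=0$.

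\begin{lemma}\label{lem:pencil}
If $\sum_{z\in\F_Q}\sigma(z)=0$, then $\widehat{F_\sigma}=F_\sigma$.
\end{lemma}
\begin{proof}
By linearity we may take $\sigma(z)=\psi_Q(\lambda z)$ with $\lambda\ne0$. In the sum defining $\widehat{F_\sigma}(u,a,b)$, the summation over $x$ gives $Q$ if $b=\lambda/y$, and $0$ otherwise. Hence $\widehat{F_\sigma}(u,a,0)=0$. For $b\ne0$ only $y=\lambda/b$ contributes. With $e=\lambda/y^2=b^2/\lambda$, we obtain
\begin{align*}
\widehat{F_\sigma}(u,a,b)&=\frac{\psi_Q(\lambda a/b)}{M}\sum_{v_1,v_2\in\F_M}\psi_M(ev_1v_2+v_1u_2+v_2u_1)\\
&=\psi_Q(\lambda a/b)\,\psi_M(u_1u_2/e)=\psi_Q\bigl(\lambda\tau(u,a,b)\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{A partial spread that avoids half of the pencil}
Choose $\theta\in\F_M$ with $T(\theta)\notin\F_2$. This is possible because $Q\ge4$. Since $T(1)\in\F_2$, we also have $T(\theta+1)\notin\F_2$. For $t\in\F_M^\ast$, define
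\[
\Lambda_{t,\theta}=\Bigl\{\bigl((tz,\ t^{-1}(z+\theta y)),\ T((\theta+1)z),\ y\bigr)\ \Big|\ z\in\F_M,\ y\in\F_Q\Bigr\}.
\]
This is a subgroup of order $MQ$ of $V\times\F_Q\times\F_Q$. These subgroups are variants of the members of the classical orthogonal spread associated with Kerdock sets; see \cite{Ka}.

\begin{lemma}\label{lem:spread}
The following hold.
\begin{enumerate}
\item[(i)] The transform of $1_{\Lambda_{t,\theta}}$ is $1_{\Lambda_{t,\theta+1}}$.
\item[(ii)] $\Lambda_{t,\theta}\cap\Lambda_{t',\theta}=\{0\}$ for $t\ne t'$.
\item[(iii)] If $(v,x,0)\in\Lambda_{t,\theta}$, then $v\in L_t$. If moreover $v=0$, then $x=0$.
\item[(iv)] If $(v,x,y)\in\Lambda_{t,\theta}$ and $y\ne0$, then $\Tr_{Q/2}(\tau(v,x,y))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(v,x,y)\in\Lambda_{t,\theta}$ and $(u,a,b)\in\Lambda_{t,\theta+1}$ have parameters $(z,y)$ and $(z',b)$. Then
\[
T(v_1u_2+v_2u_1)=b\,T((\theta+1)z)+y\,T(\theta z')=bx+ay.
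\]
So the two subgroups annihilate each other. Both have order $MQ$, and (i) follows.

(ii) Let a common element have parameters $(z,y)$ and $(z',y)$. Then $tz+t'z'=0$ and $t'z+tz'=(t+t')\theta y$. Adding these equations gives $z+z'=\theta y$. Equality of the $x$-coordinates now gives
\[
0=T((\theta+1)\theta y)=y\bigl(T(\theta)^2+T(\theta)\bigr).
\]
Hence $y=0$. Then $z=z'$ and $(t+t')z=0$, so $z=0$.

(iii) This is immediate from the definition.

(iv) We have $T(v_1v_2)=T(z)^2+yT(\theta z)$ and $xy=yT(z)+yT(\theta z)$. Therefore $\tau(v,x,y)=\gamma^2+\gamma$ with $\gamma=T(z)/y$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $S\subseteq\{z\in\F_Q\mid\Tr_{Q/2}(z)=1\}$, $\rho=|S|/Q$ and $\sigma=1_S-\rho$. For $P\subseteq\F_M^\ast$, put
\begin{equation}\label{eq:f}
f=F_\sigma+\sum_{t\in P}1_{\Lambda_{t,\theta}}.
\end{equation}
Then both $g=f$ and $g=\widehat f$ have the following properties.
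\begin{enumerate}
\item[(a)] If $y\ne0$, then $g(v,x,y)\in\{-\rho,1-\rho\}$.
\item[(b)] If $v\ne0$, then $g(v,x,0)\in\{0,1\}$, and this value is $0$ unless $v\in L_t$ for some $t\in P$.
\item[(c)] $g(0,x,0)=|P|\cdot[x=0]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:pencil} and \ref{lem:spread}\,(i), $\widehat f$ is given by \eqref{eq:f} with $\theta+1$ in place of $\theta$. So it is enough to treat $f$. By Lemma~\ref{lem:spread}\,(ii), a nonzero point lies in at most one $\Lambda_{t,\theta}$. If it lies in one and $y\ne0$, then $F_\sigma=-\rho$ at that point by Lemma~\ref{lem:spread}\,(iv). This proves (a). Since $F_\sigma$ vanishes for $y=0$, (b) and (c) follow from Lemma~\ref{lem:spread}\,(ii) and (iii).
\end{proof}

\section{The lifting construction}\label{sec:lift}
A {\it linear space} is a set of points with a family of subsets, called lines, such that any two distinct points lie on exactly one line.

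\begin{definition}\label{def:pair}
Let $Q_1,\dots,Q_N$ be powers of $2$, each at least $4$. A {\it matched pair of order $w$ and type $(Q_1,\dots,Q_N)$} consists of the following two objects.
\begin{enumerate}
\item[(i)] A set $X$ of size $w$ with maps $\pi_j:X\to\F_{Q_j}$, $1\le j\le N$, such that the constant function $1$ and the functions
\[
x\mapsto\psi_{Q_j}(b\,\pi_j(x)),\qquad 1\le j\le N,\ b\in\F_{Q_j}^\ast,
\]
are pairwise orthogonal and form a basis of $\R^X$.
\item[(ii)] A linear space on a set $Y$ of size $w$ in which every point lies on exactly $N$ lines, of sizes $Q_1,\dots,Q_N$.
\end{enumerate}
\end{definition}

The object in (i) is a saturated orthogonal array of strength two with mixed levels.

\begin{theorem}\label{thm:lift}
Suppose that a matched pair of order $w$ and type $(Q_1,\dots,Q_N)$ exists, and put $Q_\ast=\max_jQ_j$. Let $M\ge8$ be a power of every $Q_j$, and put $n=Mw$. Let $0<\rho\le1/2$ be such that every $\rho Q_j$ is an integer. Then an $L_r(n)$ exists with
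\[
r=\rho n+sw+\epsilon
\]
for every $\epsilon\in\{0,1\}$ and every integer $s$ with $0\le s\le M/(4Q_\ast^2N)$.
\end{theorem}

\begin{proof}
We define a symmetric matrix $U$, and then determine its entries and its eigenvalues.

For each $y\in Y$, match the lines through $y$ with the maps $\pi_j$ so that the sizes agree. Write $\pi_{y,B}:X\to\F_{|B|}$ for the map assigned to the line $B$. The basis in Definition~\ref{def:pair}\,(i) forms the rows of a Hadamard matrix. Orthogonality of its columns gives
\begin{equation}\label{eq:col}
\sum_{B\ni y}|B|\cdot[\pi_{y,B}(x)=\pi_{y,B}(x')]=(N-1)+w\,[x=x']\qquad(x,x'\in X).
\end{equation}
For each line $B$, fix a bijection $\varphi_B:B\to\F_{|B|}$.

A line meets at most $Q_\ast(N-1)$ other lines. So we can colour the lines with the colours $1,\dots,Q_\ast N$ in such a way that distinct lines of the same colour are disjoint. Choose pairwise disjoint subsets $P_0,P_1,\dots,P_{Q_\ast N}$ of $\F_M^\ast$ with
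\begin{equation}\label{eq:sizes}
|P_0|=\rho M-s(N-1)+\epsilon,\qquad |P_i|=sQ_\ast\quad(i\ge1).
\end{equation}
This is possible, since $s(N-1)\le M/Q_\ast\le\rho M$ and the sizes add up to at most $M/2+1+M/4\le M-1$. For a line $B$ of colour $i$, choose $P_B\subseteq P_i$ with $|P_B|=s|B|$. Let $f_B$ be the function \eqref{eq:f} with $Q=|B|$, $P=P_B$ and a set $S$ of size $\rho|B|$. Such a set exists because $\rho\le1/2$.

Finally, define a function on $V=\F_M\times\F_M$ by
\[
f_0(v)=\sum_{t\in P_0}1_{L_t}(v)-\rho-\rho M\,[v=0].
\]
For $v\neq0$, we have $f_0(v)=1-\rho$ if $v\in L_t$ for some $t\in P_0$, and $f_0(v)=-\rho$ otherwise. Moreover,
\begin{equation}\label{eq:f0}
f_0(0)=\epsilon-\rho-s(N-1),\qquad f_0(v)=\frac1M\sum_{u\in V}f_0(u)\chi_u(v).
\end{equation}
The second identity holds because it holds for each $1_{L_t}$ and for $1+M[v=0]$.

Let $U$ be the matrix indexed by the set $V\times X\times Y$, of size $n^2$, whose entry in position $((v,x,y),(v',x',y'))$ is
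\begin{equation}\label{eq:U}
\begin{split}
&[y=y']\,f_0(v+v')\\
&\qquad+\sum_{B\ni y,y'}f_B\bigl(v+v',\ \pi_{y,B}(x)+\pi_{y',B}(x'),\ \varphi_B(y)+\varphi_B(y')\bigr).
\end{split}
\end{equation}
This matrix is symmetric.

\medskip
\noindent{\it The entries of $U$.} If $y\ne y'$, then \eqref{eq:U} consists of a single term $f_B$, with nonzero last argument. It lies in $\{-\rho,1-\rho\}$ by Proposition~\ref{prop:local}\,(a).

Let $y=y'$ and $v\ne v'$. The vector $v+v'$ lies in at most one $L_t$, and the sets $P_0$ and $P_B$ $(B\ni y)$ are pairwise disjoint. By Proposition~\ref{prop:local}\,(b), the entry again lies in $\{-\rho,1-\rho\}$.

Let $y=y'$ and $v=v'$. By Proposition~\ref{prop:local}\,(c), \eqref{eq:col} and \eqref{eq:f0}, the entry equals
\[
f_0(0)+s\sum_{B\ni y}|B|\cdot[\pi_{y,B}(x)=\pi_{y,B}(x')]=\epsilon-\rho+sw\,[x=x'].
\]
Combining the three cases, we have
\begin{equation}\label{eq:UA}
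U=A-\rho J+(sw+\epsilon)I,
\end{equation}
where $A$ is the adjacency matrix of a graph.

\medskip
\noindent{\it The eigenvalues of $U$.} For $u\in V$, let $\mathcal W_u$ be the space of functions $(v,x,y)\mapsto\chi_u(v)h(y)$ with $h\in\R^Y$, and let $E_u$ be the orthogonal projection onto $\mathcal W_u$. For a line $B$ and $a,b\in\F_{|B|}$, put
\[
e_{u,B,a,b}(v,x,y)=\begin{cases}
\chi_u(v)\,\psi_{|B|}\bigl(b\,\pi_{y,B}(x)+a\,\varphi_B(y)\bigr),&\text{if }y\in B,\\
0,&\text{otherwise.}
\end{cases}
\]
This vector has squared norm $M^2w|B|$. Let $E_{u,B,a,b}$ be the orthogonal projection onto its span. Substituting \eqref{eq:inv} and \eqref{eq:f0} into \eqref{eq:U}, we obtain
\begin{equation}\label{eq:spec}
\frac1nU=\sum_{u}f_0(u)E_u+\sum_{u,B,a,b}\widehat{f_B}(u,a,b)E_{u,B,a,b}.
\end{equation}

The vector $e_{u,B,a,0}$ lies in $\mathcal W_u$. The vectors $e_{u,B,a,b}$ with $b\ne0$ are orthogonal to every $\mathcal W_{u'}$, by summation over $x$. They are also orthogonal to one another. To see this, sum over $v$ if the values of $u$ differ, over $x$ if the pairs $(B,b)$ differ, and over $y$ otherwise. Their number is
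\[
M^2\sum_B|B|(|B|-1)=M^2w(w-1),
\]
so they form a basis of the orthogonal complement of $\bigoplus_u\mathcal W_u$. By \eqref{eq:spec} and Proposition~\ref{prop:local}\,(a), each of them is an eigenvector of $U/n$ with eigenvalue $-\rho$ or $1-\rho$.

It remains to consider the spaces $\mathcal W_u$. On $\mathcal W_u$, the matrix $U/n$ acts as
\begin{equation}\label{eq:Wu}
f_0(u)I+\sum_{B,a}\widehat{f_B}(u,a,0)E_{u,B,a,0}.
\end{equation}
Let $u\ne0$. If $u\in L_t$ with $t\in P_i$ for some $i\ge1$, then $f_0(u)=-\rho$. By Proposition~\ref{prop:local}\,(b), the coefficients in the sum are $0$ or $1$, and only lines of colour $i$ contribute. These lines are disjoint, so the corresponding vectors $e_{u,B,a,0}$ are pairwise orthogonal and the sum is an orthogonal projection. For every other $u\ne0$, the sum vanishes. In both cases the eigenvalues of \eqref{eq:Wu} lie in $\{-\rho,1-\rho\}$.

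Let $u=0$, and identify $\mathcal W_0$ with $\R^Y$. By Proposition~\ref{prop:local}\,(c), the operator \eqref{eq:Wu} is the $w\times w$ matrix
\[
f_0(0)I+s\sum_B1_B1_B^{\top}=f_0(0)I+s\bigl((N-1)I+J\bigr)=(\epsilon-\rho)I+sJ.
\]

We conclude that $U\one=n(\epsilon-\rho+sw)\one$, and that every eigenvalue of $U$ on $\one^\perp$ is $-\rho n$ or $(1-\rho)n$. By \eqref{eq:UA},
\[
A+rI=U+\rho J+\rho nI.
\]
This matrix has eigenvalue $rn$ on $\one$, and only the eigenvalues $0$ and $n$ on $\one^\perp$. The theorem now follows from Lemma~\ref{lem:crit}.
\end{proof}

\begin{remark}
The number $N-1$ occurs twice in the proof: as the constant term in \eqref{eq:col}, and in the identity $\sum_B1_B1_B^\top=(N-1)I+J$. This is why the single correction $-s(N-1)$ in \eqref{eq:sizes} repairs both the entries and the eigenvalues.
\end{remark}

The construction can be carried out several times on the same vertex set.

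\begin{proposition}\label{prop:several}
Let the matched pair, $M$ and $n$ be as in Theorem~\ref{thm:lift}. Let $\rho_1,\dots,\rho_k>0$ have sum at most $1/2$, with every $\rho_iQ_j$ an integer. Let $s_1,\dots,s_k$ be nonnegative integers with sum at most $M/(4Q_\ast^2N)$. Then there are pairwise edge-disjoint graphs $L_{\rho_in+s_iw}(n)$, $1\le i\le k$, on a common vertex set.
\end{proposition}
\begin{proof}
Apply the construction to each $(\rho_i,s_i)$ with $\epsilon=0$. Use the same $\pi_{y,B}$ and $\varphi_B$, and for each line the same $\theta$, in all $k$ constructions. By the bounds on the two sums, we can make the $k$ sets $S$ belonging to each line pairwise disjoint, and we can make all the sets in \eqref{eq:sizes} pairwise disjoint.

Consider an edge $\{(v,x,y),(v',x',y')\}$ of the $i$th graph. If $y\ne y'$, then either the argument of $f_B$ has its $\tau$-value in the $i$th set $S$, or it lies in a subgroup $\Lambda_{t,\theta}$ used by the $i$th graph. By Lemma~\ref{lem:spread}\,(ii) and (iv), this determines $i$. If $y=y'$, then $v\ne v'$ and $v+v'\in L_t$ for some $t$ used by the $i$th graph. This also determines $i$.
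\end{proof}

\section{Matched pairs with a prescribed odd part}\label{sec:pairs}
This section is auxiliary: it provides input for Theorem~\ref{thm:lift}. Fix $q=2^d$ with $d\ge2$, and write $\Tr=\Tr_{q/2}$.

\subsection{Partitions of Hadamard bases}
A function from a finite set to $\F_2$ is {\it balanced} if it takes both values equally often. A {\it Hadamard basis} on a set $X$ is a family of $|X|$ functions $X\to\F_2$, containing $0$, in which the sum of any two different members is balanced. This is the same as a Hadamard matrix of order $|X|$ with an all-ones row. As in the replacement method for orthogonal arrays \cite{Ad}, we will obtain the maps $\pi_j$ from subspaces contained in a Hadamard basis. We first need a generalized Hadamard matrix over $\F_q$.

\begin{lemma}\label{lem:GH}
Suppose that a Hadamard matrix of order $h$ exists, and put $\nu=hq^h$. There are a set $Z$ of size $\nu$ and a family $\mathcal D$ of $\nu$ functions $Z\to\F_q$, containing $0$, such that $\{\Tr(\lambda D)\mid D\in\mathcal D\}$ is a Hadamard basis on $Z$ for every $\lambda\in\F_q^\ast$.
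\end{lemma}
\begin{proof}
Let $K_0=0,K_1,\dots,K_{h-1}\in\F_2^h$ form a Hadamard basis on $\{1,\dots,h\}$. Choose $\xi\in\F_q$ with $\Tr(\xi)=1$. Put $Z=\{1,\dots,h\}\times\F_q^h$. For $0\le i<h$ and $b\in\F_q^h$, define
\[
D_{i,b}(j,z)=b_j+\sqrt{b\cdot z}+\xi\,K_i\cdot z,
\]
where the dot denotes the standard bilinear form. Let $(i,b)\ne(i',b')$, and put $e=b+b'$ and $K=K_i+K_{i'}$. Then
\[
\Tr\bigl(\lambda(D_{i,b}+D_{i',b'})(j,z)\bigr)=\Tr(\lambda e_j)+\Tr\bigl(\lambda(\lambda e+\xi K)\cdot z\bigr).
\]
If $\lambda e\ne\xi K$, this function is balanced in $z$ for every $j$. If $\lambda e=\xi K$, then $i\ne i'$, and the value of the function is the $j$th coordinate of $K$. So it is balanced in this case too.
\end{proof}

\begin{lemma}\label{lem:array}
Let $h$ and $\nu$ be as in Lemma~\ref{lem:GH}, and put $R=1+2q(2\nu-1)$. For every sufficiently large $k$, there is a Hadamard basis $\mathcal B$ on a set of size $4\nu q^{k+1}$ such that $\mathcal B\setminus\{0\}$ can be partitioned into exactly $R$ punctured $(d+1)$-spaces and some punctured $d$-spaces.
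\end{lemma}
\begin{proof}
Since $2\nu/h$ is a power of $2$, Kronecker products give a Hadamard basis $H_0=0,H_1,\dots,H_{2\nu-1}$ on a set $\Omega$ of size $2\nu$. For $i\ge1$ the function $H_i$ is balanced. So there is a map $\zeta_i:\Omega\to Z$ such that $(H_i,\zeta_i):\Omega\to\F_2\times Z$ is a bijection. Put
\[
X=\Omega\times\F_2^{d+1}\times\F_q^k,
\]
and regard functions on the three factors as functions on $X$. Let $G_0$ be the space of linear functions $\F_2^{d+1}\to\F_2$. For $i\ge1$, let $G_i=G_0\oplus\langle H_i\rangle$.

Let $\mathcal L$ contain one representative of each class of proportional nonzero $\F_q$-linear forms on $\F_q^k$. For large $k$ there is a surjection $\ell\mapsto i(\ell)$ from $\mathcal L$ onto $\{1,\dots,2\nu-1\}$. Let $\mathcal B$ consist of the functions
\begin{align}
&H_i+g,&&0\le i<2\nu,\ g\in G_0,\label{eq:B1}\\
&\Tr\bigl(\lambda(\ell+D\circ\zeta_{i(\ell)})\bigr)+g,&&\ell\in\mathcal L,\ \lambda\in\F_q^\ast,\ D\in\mathcal D,\ g\in G_{i(\ell)}.\label{eq:B2}
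\end{align}
This list has $4\nu q+(q^k-1)\cdot\nu\cdot4q=|X|$ members.

We check that the sum of any two different members is balanced. The nonzero $\F_2$-linear functions $\Tr(\lambda\ell)$ on $\F_q^k$ are pairwise distinct. So we need only compare two members of \eqref{eq:B1}, or two members of \eqref{eq:B2} with the same $(\ell,\lambda)$. In the first case, the sum is balanced on $\F_2^{d+1}$ if the functions $g$ differ, and on $\Omega$ otherwise. In the second case, identify $\Omega$ with $\F_2\times Z$ by $(H_i,\zeta_i)$, where $i=i(\ell)$. If the functions $g$ differ, the sum is balanced on $\F_2\times\F_2^{d+1}$. If they agree, it is balanced on $Z$ by Lemma~\ref{lem:GH}. Thus $\mathcal B$ is a Hadamard basis.

For $\ell\in\mathcal L$ and $D\in\mathcal D$, consider the $\F_2$-space
\[
C_{\ell,D}=G_{i(\ell)}\oplus\bigl\{\Tr\bigl(\lambda(\ell+D\circ\zeta_{i(\ell)})\bigr)\mid\lambda\in\F_q\bigr\}
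\]
of dimension $2d+2$. The set $\mathcal B\setminus\{0\}$ is the disjoint union of $G_0\setminus\{0\}$, the sets $G_i\setminus G_0$ with $i\ge1$, and the sets $C_{\ell,D}\setminus G_{i(\ell)}$. The first of these is a punctured $(d+1)$-space. For each $i\ge1$, choose $\ell_i\in\mathcal L$ with $i(\ell_i)=i$, and merge two of the sets:
\[
(G_i\setminus G_0)\cup(C_{\ell_i,0}\setminus G_i)=C_{\ell_i,0}\setminus G_0.
\]
By Lemma~\ref{lem:part} with $u=e=d+1$, this set splits into $2q$ punctured $(d+1)$-spaces. By the same lemma with $u=d+2$ and $e=d$, each remaining set $C_{\ell,D}\setminus G_{i(\ell)}$ splits into punctured $d$-spaces.
\end{proof}

\subsection{The linear spaces}
The number $R$ in Lemma~\ref{lem:array} does not depend on $k$. This allows us to find a matching linear space.

\begin{proposition}\label{prop:pairs}
Suppose that a Hadamard matrix of order $h$ exists. For every sufficiently large $k$, there is a matched pair of order $w=4hq^{h+k+1}$ with all $Q_j\in\{q,2q\}$.
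\end{proposition}
\begin{proof}
Take the partition in Lemma~\ref{lem:array}, and let $R'$ be its number of punctured $d$-spaces. Then
\begin{equation}\label{eq:count}
w-1=R(2q-1)+R'(q-1).
\end{equation}
For a part of dimension $e$, choose an $\F_2$-linear bijection $b\mapsto g_b$ from $\F_{2^e}$ onto its span. For each $x\in X$ there is a unique $\pi(x)\in\F_{2^e}$ with $g_b(x)=\Tr_{2^e/2}(b\,\pi(x))$ for all $b$. The resulting $R+R'$ maps $\pi$ satisfy Definition~\ref{def:pair}\,(i).

Fix $l$ such that $\F_{2q}^l$ has at least $R$ one-dimensional subspaces, and choose $R$ of them. For large $k$ the number $w$ is divisible by $(2q)^l$, so we may take $Y$ to be a disjoint union of copies of $\F_{2q}^l$. As lines of size $2q$, take all cosets of the chosen subspaces in all copies. Every point lies on $R$ of these lines, and no pair of points is covered twice.

By \eqref{eq:count}, the uncovered pairs form a regular graph of degree $R'(q-1)$. Its number of edges is $wR'(q-1)/2$, which is divisible by $\binom q2$ because $q\mid w$. Its degree is $w-1-R(2q-1)$ with $R$ fixed, so Theorem~\ref{thm:dec} applies for large $k$. The resulting complete graphs are the lines of size $q$, and every point lies on $R'$ of them.
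\end{proof}

\section{Strongly regular graphs of order $c\cdot2^m$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $q=2^d$ with $d\ge2$ such that $\rho q$ is an integer. By Theorem~\ref{thm:had}, there is a Hadamard matrix of order $h=c\cdot2^a$ for every large $a$. Proposition~\ref{prop:pairs} then gives matched pairs with $Q_j\in\{q,2q\}$ of order
\[
c\cdot2^{\,a+2+d(h+k+1)}
\]
for all large $k$. The choice of $a$ controls the exponent modulo $d$. Once $a$ is fixed, the choice of $k$ gives each corresponding residue modulo $d(d+1)$. So we can fix $d(d+1)$ matched pairs whose exponents represent all residues modulo $d(d+1)$. Let $w_0$ be the largest of their orders, which is a multiple of the others. Let $N_0$ be the largest of their values of $N$, and put $\delta=1/(16q^2N_0)$.

Let $n=c\cdot2^m$ with $m$ large. For one of the fixed matched pairs, of order $w$ say, the number $M=n/w$ is a power of $2^{d(d+1)}$ and is at least $8$. In particular, $M$ is a power of both $q$ and $2q$. We may also assume that $w_0\mid\rho n$. Then every $r$ as in the theorem has the form $\rho n+sw+\epsilon$ with $\epsilon\in\{0,1\}$ and
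\[
0\le s\le\delta M\le \frac{M}{4Q_\ast^2N}.
\]
Theorem~\ref{thm:lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose first that $\alpha<1/2$. Choose a dyadic rational $\rho$ with $\alpha<\rho<\min\{\beta,1/2\}$. Apply Theorem~\ref{thm:main}, and decrease $\delta$ so that $\rho+\delta<\beta$. For large $m$ this gives at least $\delta n/w_0$ indices in the required interval. If $\alpha\ge1/2$, apply the same argument to the interval $(1-\beta,1-\alpha)$ and take complements. The indices $n+1-r$ lie strictly between $\alpha n$ and $\beta n$ for large $m$.
\end{proof}

A symmetric association scheme is {\it amorphic} if every merging of its classes is again an association scheme.

\begin{corollary}\label{cor:amorphic}
Let $c$ be an odd positive integer, and let $\rho_1,\dots,\rho_k$ be positive dyadic rationals with sum at most $1/2$. There are $w_0$ and $\delta>0$ such that the following holds for all large $m$ and $n=c\cdot2^m$. If $r_1,\dots,r_k$ are multiples of $w_0$ with $\rho_in\le r_i\le(\rho_i+\delta)n$, then there is an amorphic association scheme on $n^2$ points whose classes are graphs
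\[
L_{r_1}(n),\ \dots,\ L_{r_k}(n),\ L_{n+1-r_1-\cdots-r_k}(n).
\]
In particular, a positive proportion of all $k$-tuples of indices occur.
\end{corollary}
\begin{proof}
Argue as in the proof of Theorem~\ref{thm:main}, with every $\rho_iq$ an integer and with $\delta$ divided by $k$. Proposition~\ref{prop:several} gives edge-disjoint graphs $L_{r_i}(n)$ with adjacency matrices $A_i$. The rest is a known property of Latin square type graphs (see \cite{vD}), and we recall the argument.

By Lemma~\ref{lem:crit}, $A_i+r_iI=nE_i+(r_i/n)J$, where $E_i$ is an orthogonal projection with $E_iJ=0$. For $i\ne j$, edge-disjointness gives
\[
r_ir_jn^2=\operatorname{tr}\bigl((A_i+r_iI)(A_j+r_jI)\bigr)=n^2\operatorname{tr}(E_iE_j)+r_ir_jn^2,
\]
so $E_iE_j=0$. Hence a union of edge-disjoint Latin square type graphs has Latin square type or is complete, and the indices add. In particular, the edges not yet used form an $L_{n+1-r_1-\cdots-r_k}(n)$. The span of $I,J,E_1,\dots,E_k$ is closed under multiplication, so the $k+1$ graphs form an association scheme. The same argument applies after any merging of the classes.
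\end{proof}

\begin{remark}
Our results leave the full existence problem open. The interval in Theorem~\ref{thm:main} is short, and the indices are restricted to two residue classes. It is natural to ask whether an $L_r(n)$ exists for all but $o(n)$ indices $r$ when $n=c\cdot2^m$ and $m\to\infty$. The proof also depends on characteristic $2$, through Lemma~\ref{lem:spread}, and it gives no graphs of negative Latin square type. We do not know whether Corollary~\ref{cor:main} holds for $n=c\cdot p^m$ with $p$ odd, or whether it holds for negative Latin square type, even when $n$ is a power of $2$.
\end{remark}

\end{document}
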